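# Controlled quench dynamics of a resonant Bose-Fermi mixture beyond the quadratic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theories of a Bose-Fermi mixture quenched to an interspecies Feshbach resonance rely on truncated or variational equations, which predict a condensate depletion proportional to $(t/t_*)^2$ at early times. Here we bound the neglected correlations directly from the many-body Schrödinger equation. The bounds survive the thermodynamic and zero-range limits at nonzero density of both species. We prove that the quadratic law is a sharp upper bound at all times, and we replace it by an explicit two-body formula with a controlled error, valid for any scattering length, resonance width and mass ratio. At a broad resonance the depletion crosses over from $t^2$ to $t^{3/2}$ long before $t_*$. At a narrow resonance it crosses over to $t^{1/2}$, and we obtain the asymptotically exact nonlinear evolution up to $2.41\,t_*$. In the narrow limit we also prove that atom-pair oscillations lock to the Fermi surface and decay as $1/t$.

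## I. INTRODUCTION

Few statements about the real-time evolution of a strongly interacting gas come with an error estimate. The equations for few-body correlations form an infinite hierarchy, and near a scattering resonance there is no obvious small parameter with which to close it. Ultracold atoms make this a practical question, since Feshbach resonances allow the interaction to be switched on almost instantaneously [1].

Bose-Fermi mixtures are a demanding example. Experiments have observed coherent atom-molecule oscillations and the conversion of a condensate into fermionic molecules [2,3], yet Gaussian theories fail to reproduce even the two-body binding energy [4]. Wouters, Tempere and Devreese treated the quench variationally, following one fermion in a fixed condensate [5]. More recently, van de Kraats, Ahmed-Braun, Colussi and Kokkelmans developed a conserving cumulant theory at finite density of both species [6]. They found the early-time depletion

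$$d(t)\simeq n_F\,\frac{4}{3\pi}\Big(\frac{t}{t_*}\Big)^2, \tag{1}$$

and observed numerically that atom-pair oscillations occur at the frequency of pairs formed at the Fermi surface. Neither the truncation error nor the range of Eq. (1) was established.

Two-body physics is widely expected to dominate at early times, as argued for other resonant gases in Refs. [7–9]. A crossover with resonance width appears in cumulant simulations of the Bose gas [10]. For a single impurity, Parish and Levinsen derived the $t^2$, $t^{5/2}$ and $t^{3/2}$ terms of the Ramsey signal [11]. Rigorous work, on the other hand, concerns mean-field or Gross-Pitaevskii scalings of regular potentials [12–14]. We know of no earlier error estimate for a resonant quench that is uniform in both the volume and the ultraviolet cutoff.

In this work we obtain such an estimate for the mixture of Ref. [6]. The mechanism is specific to Bose-Fermi systems. The operators that dissociate a molecule are fermionic, so they are controlled by their anticommutators, and these contain only particle densities. All three-body and higher correlations, including those due to the Efimov effect, are contained in our error terms.

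Section II sets up the model and its exact equations of motion. Section III compares the many-body and two-body evolutions and treats atom-pair coherence. Section IV gives the depletion laws, and Sec. V concludes. The longer proofs are in the appendices.

## II. MODEL

### A. Hamiltonian

We take bosons $b$, fermions $f$ and closed-channel fermionic molecules $m$ in a periodic box of volume $V$, with $\hbar=1$. Their masses are $m_B$, $m_F$ and $M=m_B+m_F$. We write $\mu_{B,F}=m_{B,F}/M$, $m_R=m_Bm_F/M$, $\varepsilon_q=q^2/2m_R$ and $\int_q=\int d^3q/(2\pi)^3$. As in the main calculations of Ref. [6], there is no Bose-Bose interaction:

$$\begin{aligned}
H&=\sum_k\big[\varepsilon^B_k b_k^\dagger b_k+\varepsilon^F_k f_k^\dagger f_k+(\varepsilon^M_k+\nu)m_k^\dagger m_k\big]+W,\\
W&=\frac{g}{\sqrt V}\sum_{p,j}\xi(\mu_Fp-\mu_Bj)\,\big(m_{p+j}^\dagger b_pf_j+\text{h.c.}\big).
\end{aligned}\tag{2}$$

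We use the form factor $\xi(q)=e^{-q^2/\Lambda^2}=\int d^3r\,\check\xi(r)e^{iq\cdot r}$, where $\check\xi$ is a probability density. Reference [6] uses a step function instead. The scattering length $a$ and width parameter $R_*$ [15] fix

$$g^2=\frac{\pi}{m_R^2R_*},\qquad \nu=\nu_0+g^2\int_q\frac{\xi(q)^2}{\varepsilon_q},\qquad \nu_0=-\frac1{2m_RR_*a}. \tag{3}$$

Initially, $N_B=n_BV$ bosons occupy the zero mode and $N_F=n_FV$ fermions fill the sphere $S=\{|k|\le k_F\}$. Expectation values refer to the exact evolved state $\Psi$, which has zero total momentum. Let $h_k=1-n_k^F$. The depletion and the hole density are

$$d=n_B-\frac{\langle b_0^\dagger b_0\rangle}{V}=n_M+n_X,\qquad h=\frac1V\sum_{k\in S}h_k=n_M+n_P. \tag{4}$$

Here $n_M$, $n_X$ and $n_P$ are the densities of molecules, excited bosons and fermions outside $S$. We set $y=\max(d,h)$, and denote by $n_M^>$ the density of molecules outside $S$.

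The relevant scales are

$$G_{B,F}=g\sqrt{n_{B,F}},\qquad \omega=G_B+G_F,\qquad t_R=2m_RR_*^2,\qquad \theta=\frac{k_F^2t}{2m_R}. \tag{5}$$

The time $t_*$ of Ref. [6] obeys $G_Bt_*=2/\sqrt{3\pi}$, so Eq. (1) reads $d\simeq g^2n_Bn_Ft^2$. For comparable masses and densities, $\omega t\sim t/t_*$ and $\theta\sim t/t_F$, where $t_F$ is the Fermi time.

By the *zero-range limit* we mean $V\to\infty$ followed by $\Lambda\to\infty$. Our inequalities hold for every limit point, so existence of the limit is not assumed. A coherent-state condensate gives the same limiting statements, because it is a Poisson superposition of number sectors that neither $H$ nor the observables mix.

### B. Exact equations of motion

Define $c=b_0/\sqrt{N_B}$, so that $\|c\|\le1$, and $\xi_k=\xi(\mu_Bk)$. The basic commutators are

$$\begin{aligned}
J_j&=[f_j,W]=\frac g{\sqrt V}\sum_p\xi(\mu_Fp-\mu_Bj)\,b_p^\dagger m_{p+j}\equiv G_B\xi_jc^\dagger m_j+J_j',\\
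K_p&=[b_p,W]=\frac g{\sqrt V}\sum_j\xi(\mu_Fp-\mu_Bj)\,f_j^\dagger m_{p+j},
\end{aligned}\tag{6}$$

where $J_j'$ omits $p=0$. Our estimates rest on the identity

$$\{J_j,J_j^\dagger\}=\frac{g^2}{V}\sum_p\xi(\mu_Fp-\mu_Bj)^2\big(b_p^\dagger b_p+m_{p+j}^\dagger m_{p+j}\big)\le G_B^2. \tag{7}$$

Thus $\|J_j\|\le G_B$ for any cutoff. Bounding an odd fermionic operator by its anticommutator is a familiar device in mathematical many-body theory; see, e.g., Ref. [16].

We follow number-conserving versions of the pair amplitudes of Ref. [6],

$$\chi_k=\langle c^\dagger f_k^\dagger m_k\rangle,\qquad \lambda_{kj}=\sqrt V\,\langle c^\dagger f_k^\dagger b_{k-j}f_j\rangle\quad(k\in S,\ j\notin S). \tag{8}$$

The populations obey

$$\dot d=-\frac2V\,\mathrm{Im}\langle b_0^\dagger K_0\rangle=-\frac{2G_B}V\sum_k\xi_k\,\mathrm{Im}\chi_k,\qquad \dot h_k=-2\,\mathrm{Im}\langle f_k^\dagger J_k\rangle . \tag{9}$$

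Write $q=\mu_Fk-j$ and $E_k=\varepsilon_k^F-\varepsilon_k^M=\mu_B\varepsilon_k^F$. For $k\in S$ the Heisenberg equation gives

$$\begin{aligned}
i\dot\chi_k&=(\nu-E_k)\chi_k+\frac gV\sum_{j\notin S}\xi(q)\lambda_{kj}+G_B\xi_k+r_k,\\
i\dot\lambda_{kj}&=(\varepsilon_q-E_k)\lambda_{kj}+g\,\xi(q)\chi_k+R_{kj}.
\end{aligned}\tag{10}$$

These equations are exact, and the remainders $r$ and $R$ contain the rest of the hierarchy.

To measure the remainders, let $\|u\|^2=V^{-1}\sum_k|u_k|^2$. For a kernel $X_{kj}$, the operator norm $\|X\|_\infty$ is the supremum of $|V^{-2}\sum u_kv_jX_{kj}|$ over $\|u\|=\|v\|=1$. The trace norm $\|X\|_1$ is the infimum of $\sum_n\|u^{(n)}\|\|v^{(n)}\|$ over decompositions $X_{kj}=\sum_nu_k^{(n)}v_j^{(n)}$. Appendix A proves that, for all $t$, $V$, $\Lambda$ and $\nu$,

$$\|\chi\|\le\sqrt{n_M},\qquad\|\lambda\|_\infty\le\sqrt{n_X},\qquad \|r\|\le\tfrac72\,\omega\sqrt y,\qquad\|R\|_\infty\le2\omega\sqrt y. \tag{11}$$

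## III. EMBEDDED PAIR DYNAMICS

### A. Two-body solution

A pair in vacuum has a closed-channel amplitude $A$ and an open-channel wave function $\phi(q)$. Its Hamiltonian is

$$H_2(A,\phi)=\Big(\nu A+g\int_q\xi\phi,\ \ \varepsilon_q\phi+g\xi A\Big).$$

With $e=(1,0)$, the wave scattered at collision energy $E$ after the quench is

$$\Phi_E(t)=(A_E,\phi_E)=-ig\int_0^t e^{-i(H_2-E)s}e\,ds. \tag{12}$$

Let $\varrho$ be the spectral measure of $H_2$ in the state $e$. Eliminating the open channel and using Eq. (3) gives, as $\Lambda\to\infty$,

$$\int\frac{d\varrho(E)}{z-E}=\frac1{z-\nu_0-\sqrt{-z/t_R}} . \tag{13}$$

The limiting measure has density $\pi^{-1}\sqrt{E/t_R}\,/[(E-\nu_0)^2+E/t_R]$ for $E>0$. For $a>0$ it also has a pole at $-\kappa^2/2m_R$, with $R_*\kappa^2+\kappa=1/a$ and weight $2\kappa R_*/(1+2\kappa R_*)$.

Averaging over the Fermi sea defines $d_2=n_B\int_{k\in S}\xi_k^2\|\Phi_{E_k}\|^2$. In the zero-range limit,

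$$d_2(t)=4g^2n_B\int_{k\in S}\int d\varrho(E)\,\frac{\sin^2[(E-E_k)t/2]}{(E-E_k)^2}. \tag{14}$$

### B. Comparison with the many-body evolution

Let $B=\sup_{s\le t}\|\Phi_0(s)\|$, so that $B\le gt$.

**Result 1.** *There is an absolute constant $C$ such that, for all masses, densities, $a$ and $R_*$, and for $\omega t\le1/20$, in the zero-range limit*

$$|d-d_2|+|h-d_2|\le C\,\omega t\,(1+\theta)^2\,n_Bn_F\,(B+\theta gt)^2 . \tag{15}$$

Appendix B tests Eq. (10) against the two-body solution and closes the estimate using Eq. (11). Appendix C bounds the two-body trace norm that appears there. The error is measured against the actual scattered wave, which at a broad resonance is much smaller than $gt$. At unitarity and for $\theta\le1/2$, Eq. (15) amounts to a *relative* error $O(\omega t)$, uniformly in the resonance width (Sec. IV B).

### C. Atom-pair coherence

Consider the narrow limit $R_*\to\infty$ at fixed binding energy $E_b=-\nu_0>0$ and fixed $t$. By Eq. (13), $\varrho$ tends to a unit mass at $-E_b$. The right side of Eq. (15) is $O(g^3)$. Hence, with $E_*=\mu_Bk_F^2/2m_F$,

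$$\begin{aligned}
\lim\frac{d(t)}{G_B^2}&=\frac{3n_F}{E_*^{3/2}}\int_0^{E_*}\!dE\,\sqrt E\;\frac{1-\cos[(E_b+E)t]}{(E_b+E)^2}\\
&=\text{const}-\frac{3n_F}{(E_b+E_*)^2}\,\frac{\sin[(E_b+E_*)t]}{E_*t}+O(t^{-3/2}).
\end{aligned}\tag{16}$$

The second line follows at large $t$ by integration by parts. The endpoint $E=0$ contributes only $O(t^{-3/2})$.

The frequency $E_b+E_*$ is that of a pair formed at the Fermi surface. This proves, in the narrow limit, the locking seen numerically in Ref. [6]. It also fixes the amplitude, phase and decay law. In this limit the decay is caused by dephasing across the Fermi sea alone.

## IV. DEPLETION DYNAMICS

### A. A bound at all times

Let $\mathrm s(x)=\sin^2\min(x,\pi/2)$.

**Result 2.** *For every $t$, $V$ and $\nu$, and every form factor with $|\xi|\le1$, including the step function of Ref. [6],*

$$|n_k^F(t)-n_k^F(0)|\le\mathrm s(G_Bt),\qquad d(t)\le n_B\,\mathrm s(G_Ft). \tag{17}$$

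*In particular, $d$, $h$ and $n_M$ never exceed $g^2n_Bn_Ft^2$.*

To prove this, note that $J_k$ commutes with $f_k^\dagger f_k$. Equations (7) and (9) then give

$$|\dot n_k^F|\le2G_B\sqrt{n_k^F(1-n_k^F)}.$$

Similarly, Eq. (A3) below and $n_M\le d$ give

$$|\dot d|\le2G_F\sqrt{d\,(n_B-d)}.$$

Integrating the derivatives of $\arcsin\sqrt{n_k^F}$ and $\arcsin\sqrt{d/n_B}$ yields Eq. (17), as in the Mandelstam-Tamm argument [17].

The quadratic law is therefore an upper bound on the exact dynamics. Its coefficient is sharp, since Result 1 shows that it is attained as $t\to0$.

### B. Broad resonances

At unitarity, Eq. (13) gives $\|\Phi_0(t)\|^2=g^2t^2\,\mathcal U(t/t_R)$, where

$$\mathcal U(x)=\frac1\pi\int_0^\infty\frac{du}{\sqrt u\,(1+u)}\,\frac{\sin^2(ux/2)}{(ux/2)^2}
=2\sum_{n\ge0}\frac{(-1)^n\cos(n\pi/4)}{\Gamma(3+n/2)}\,x^{n/2}. \tag{18}$$

The series follows because $\langle e|e^{-iH_2t}|e\rangle$ has Laplace transform $1/(s+e^{i\pi/4}\sqrt{s/t_R})$. The substitution $u\to u/x$ shows that $x^2\mathcal U(x)$ is increasing, and that $\mathcal U\simeq\frac43\sqrt{2/\pi x}$ at large $x$.

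It follows that $B=\|\Phi_0(t)\|$ and that $\mathcal U$ is comparable to $\min(1,x^{-1/2})$. Since $\theta(t/t_R)^{1/4}=(9\pi^2/4)^{1/4}\,G_Ft\,\theta^{1/4}$, we have $\theta gt/B\le C(\theta+\omega t)$ for $\theta\le1/2$. Equation (C1) also gives $\big|\|\Phi_{E_k}\|-B\big|\le\theta B$. For $\theta\le1/2$ and $\omega t\le1/20$, Result 1 therefore yields $d=d_2[1+O(\omega t)]$ and

$$d(t)=g^2n_Bn_Ft^2\;\mathcal U(t/t_R)\,\big[1+O(\omega t+\theta)\big], \tag{19}$$

with absolute constants.

For $k_FR_*\ll1$ and fixed mass and density ratios, $t_R\ll t_*\ll t_F$. The whole crossover then lies in the controlled window:

$$d\simeq\begin{cases}
g^2n_Bn_Ft^2\Big(1-\dfrac8{15}\sqrt{\dfrac{2t}{\pi t_R}}\Big), & t\ll t_R,\\[2ex]
\dfrac{8\sqrt\pi}{3}\,n_Bn_F\Big(\dfrac t{m_R}\Big)^{3/2}, & t_R\ll t\ll t_* .
\end{cases}\tag{20}$$

Per boson, these coefficients equal those of the loss of squared Ramsey contrast for one impurity [11]. Here they are proved for the depletion at finite boson density. The quadratic law thus ends at $t_R\sim(k_FR_*)^{3/2}t_*$, and later depletion is independent of the resonance width.

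The molecular distribution is controlled in the same window. With $1_S$ the indicator of the Fermi sphere, Appendix C shows that

$$\frac1V\sum_k\Big|n_k^M-n_B|A_0(t)|^2\,1_S(k)\Big|\le C(\omega t+\theta)^{1/4}\,n_Bn_FB^2, \tag{21}$$

where

$$A_0(t)=-igt\sum_{n\ge0}\frac{\big(-e^{i\pi/4}\sqrt{t/t_R}\big)^n}{\Gamma(2+n/2)}.$$

Since $|A_0|^2/B^2\propto\sqrt{t_R/t}$ for $t\gg t_R$, excited bosons then carry almost all of the depletion.

### C. Narrow resonances

For $k_FR_*\gg1$ the order of scales is reversed, and we can pass $t_*$ itself. Define the two-level conversion probability

$$|v_k|^2=1_S(k)\,\frac{G_B^2}{G_B^2+E_k^2/4}\,\sin^2\!\Big(t\sqrt{G_B^2+E_k^2/4}\Big),\qquad d_R=\int_k|v_k|^2 . \tag{22}$$

**Result 3.** *Set $1/a=0$, and fix the masses, the densities and $s_0<\pi/2$. There is a constant $C$ depending only on these such that, for $k_FR_*\ge1$ and $G_Bt\le s_0$, in the zero-range limit*

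$$|d-d_R|+|h-d_R|+\frac1V\sum_k\big|n_k^M-|v_k|^2\big|\le C\,(k_FR_*)^{-1/8}\,d_R . \tag{23}$$

The proof is in Appendix D. The window extends to any fixed fraction of $\frac\pi4\sqrt{3\pi}\,t_*\approx2.41\,t_*$, where the slowest fermions are completely converted. Changing variables in Eq. (22) gives

$$\frac d{n_F}\simeq\begin{cases}
3\sqrt{2\pi}\,\Big(\dfrac{G_B}{E_*}\Big)^2\sqrt{E_*t}, & E_*^{-1}\ll t\ll t_*,\\[2ex]
\dfrac32\Big(\dfrac{2G_B}{E_*}\Big)^{3/2}\displaystyle\int_0^\infty\frac{\sqrt x\,\sin^2\big(G_Bt\sqrt{1+x^2}\big)}{1+x^2}\,dx, & t\sim t_* .
\end{cases}\tag{24}$$

The quadratic law now ends at $1/E_*$, because faster fermions are detuned from the resonance. At $t=t_*$ the converted fraction scales as $(k_FR_*)^{-3/4}$, whereas extrapolating Eq. (1) would give $4/3\pi$. The molecules occupy a small sphere of momenta with $E_k\lesssim G_B$, and the flat molecular distribution found at early times in Ref. [6] does not persist.

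## V. CONCLUSION

We have derived the early dynamics of a quenched Bose-Fermi mixture from the full many-body problem, with errors that remain controlled in the zero-range limit. The quadratic law of Ref. [6] is a sharp bound at all times, but at unitarity it describes the actual depletion only for $t\ll\min(t_R,1/E_*)$. Beyond that time it gives way to Eq. (20) or Eq. (24). The scale $t_*$ plays a different role, as the time before which many-body corrections to the pair dynamics are guaranteed to be small.

Several limitations remain. Results 1 and 3 use a Gaussian form factor, and we have not proved them for a sharp cutoff or with a Bose-Bose interaction. Our constants are not optimized, so at $k_FR_*\sim1$ the estimates are informative only at very early times. For broad resonances at $t\gtrsim t_*$, and for narrow ones beyond $2.41\,t_*$, we have only the bound (17). Reaching the Fermi time at a broad resonance will probably require an explicit treatment of three-body correlations.

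## APPENDIX A: BOUNDS ON THE REMAINDERS

At finite $V$ and $\Lambda$, $W$ is bounded on each particle-number sector, so the following manipulations are well defined. Omitting $p=0$ in Eq. (7) gives

$$\|J_j'\Psi\|,\ \|J_j'^\dagger\Psi\|\le g\sqrt d . \tag{A1}$$

Define $P_k=V^{-1/2}\sum_{j\in S\setminus\{k\}}\xi(q)\,b_{k-j}f_j$. Its anticommutator is

$$\{P_k,P_k^\dagger\}=\frac1V\sum_{j\in S\setminus\{k\}}\xi(q)^2\big(b_{k-j}^\dagger b_{k-j}+f_jf_j^\dagger\big),$$

which commutes with $c$. Hence

$$\|P_k\Psi\|,\ \|P_k^\dagger c\Psi\|\le\sqrt{d+h}. \tag{A2}$$

For a unit vector $\Psi'$ with at most $N_F$ fermions, Cauchy-Schwarz gives $|\langle\Psi'|\sum_j\xi_jf_j^\dagger m_j|\Psi\rangle|\le\sqrt{N_FVn_M}$. Therefore

$$\|K_0\Psi\|\le G_F\sqrt{Vn_M}. \tag{A3}$$

The operator $\Gamma_k=[f_kc,W]=J_kc+f_kK_0/\sqrt{N_B}$ thus satisfies $\|\Gamma_k\Psi\|\le\omega$.

We now use three commutators:

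$$\begin{aligned}
[c^\dagger f_k^\dagger,W]&=-\Gamma_k^\dagger,\\
[m_k,W]&=G_B\xi_kcf_k+gP_k+\frac g{\sqrt V}\sum_{j\notin S}\xi(q)b_{k-j}f_j,\\
[b_pf_j,W]&=K_pf_j+J_jb_p+\frac g{\sqrt V}\,\xi(q)m_k\qquad(p=k-j).
\end{aligned}$$

They give Eq. (10) with

$$r_k=-\langle\Gamma_k^\dagger m_k\rangle-G_B\xi_k\big(1-\langle c^\dagger c\,f_k^\dagger f_k\rangle\big)+g\langle c^\dagger f_k^\dagger P_k\rangle, \tag{A4}$$

$$R_{kj}=\sqrt V\,\big\langle-\Gamma_k^\dagger f_jb_p+c^\dagger f_k^\dagger J_jb_p+c^\dagger f_k^\dagger K_pf_j\big\rangle. \tag{A5}$$

The three terms of $r_k$ are bounded by $\omega\sqrt{n_k^M}$, $G_B(d/n_B+h_k)$ and $g\sqrt{2y}$. Using $d\le n_B$ and $h_k\le1$, we get $\|r\|\le(2+\sqrt2)\,\omega\sqrt y$. Also $|\chi_k|^2\le n_k^M$, which bounds $\|\chi\|$.

For $R$, take unit vectors $u$ on $S$ and $v$ outside $S$, and define

$$F_u^\dagger=\sum_k\frac{u_kf_k^\dagger}{\sqrt V},\quad F_v=\sum_j\frac{v_jf_j}{\sqrt V},\quad \beta=\sum_{p\ne0}\frac{b_p}{\sqrt V},\quad K=\sum_p\frac{K_p}{\sqrt V}.$$

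Define $\Gamma_u^\dagger$ and $J_v$ in the same way as $F_u^\dagger$ and $F_v$. The canonical anticommutation relations give $\|F_u\|=\|F_v\|=1$. Vectors of different total momentum are orthogonal, so

$$\|\beta\Psi\|=\sqrt{n_X},\qquad\|\Gamma_u\Psi\|\le\omega,\qquad\|J_v^\dagger c\Psi\|\le G_B.$$

Momentum conservation also enforces $p=k-j$ inside expectation values. Hence $V^{-2}\sum u_kv_j\lambda_{kj}=\langle c^\dagger F_u^\dagger F_v\beta\rangle$, which bounds $\|\lambda\|_\infty$. Likewise,

$$V^{-2}\sum u_kv_jR_{kj}=-\langle\Gamma_u^\dagger F_v\beta\rangle-\langle c^\dagger J_vF_u^\dagger\beta\rangle+\langle c^\dagger F_u^\dagger KF_v\rangle .$$

The first two terms are at most $\omega\sqrt{n_X}$ and $G_B\sqrt{n_X}$. In position space, $K=g\int d^3r\,\check\xi(r)f^\dagger(r)m(\mu_Fr)$, so the third term is

$$g\int d^3r\,\check\xi(r)\,\langle c^\dagger f^\dagger(r)F_u^\dagger F_v\,m(\mu_Fr)\rangle .$$

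Its modulus is at most $g\sqrt{n_Fn_M}$. Adding the three bounds completes the proof of Eq. (11).

## APPENDIX B: COMPARISON WITH THE TWO-BODY SOLUTION

Throughout this appendix we drop terms that vanish as $V\to\infty$ at fixed $\Lambda$.

Write $Z=(\chi,\lambda)$, and use the bilinear product $Z\cdot Z'=V^{-1}\sum\chi\chi'+V^{-2}\sum\lambda\lambda'$. Equation (10) becomes

$$i\dot Z=\mathcal LZ+\sigma+(r,R),\qquad\sigma=(G_B\xi_k,0),$$

where $\mathcal L$ is real and symmetric. Define $d_S(t)=-2\,\mathrm{Im}\int_0^t\sigma\cdot Z\,ds$.

For $k\notin S$ we have $|\chi_k|^2\le n_k^Fn_k^M$. Equation (A1) gives $|\langle f_k^\dagger J_k'\rangle|=|\langle J_k'f_k^\dagger\rangle|\le g\sqrt{d\,h_k}$. Equation (9) therefore implies

$$|\dot d-\dot d_S|\le2G_B\sqrt{n_Pn_M^>}\le2G_By,\qquad|\dot h-\dot d_S|\le2G_Fy. \tag{B1}$$

As a comparison function, take $Z^0$ with components

$$\chi_k^0=\sqrt{n_B}\,\xi_kA_{E_k},\qquad\lambda^0_{kj}=\sqrt{n_B}\,\xi_k\phi_{E_k}(\mu_Fk-j).$$

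The function $\lambda^0$ is smooth and has Gaussian decay, so its Riemann sums converge uniformly on bounded time intervals. Thus

$$i\dot Z^0=\mathcal LZ^0+\sigma+(r^0,0),$$

where $r_k^0=g\int_{j\in S}\xi(q)\lambda^0_{kj}$ accounts for the Pauli-blocked states. Cauchy-Schwarz gives $\|r^0\|\le G_F\sqrt{d_2}$. Since $\partial_t\|\Phi_E\|^2=-2g\,\mathrm{Im}A_E$, we also have $d_2=-2\,\mathrm{Im}\int_0^t\sigma\cdot Z^0\,ds$.

The product $Z^0(t-s)\cdot Z(s)$ vanishes at $s=0$ and $s=t$. When we differentiate it with respect to $s$, the terms containing $\mathcal L$ cancel, including the divergent detuning. Integration leaves

$$\int_0^t\sigma\cdot(Z-Z^0)\,ds=\int_0^t\Big[Z^0(t-s)\cdot(r,R)(s)-\big(r^0(t-s),0\big)\cdot Z(s)\Big]ds .$$

Define

$$\mathcal D=\sup_{s\le t}\max\big(d_2,\|\lambda^0\|_1^2\big),\qquad\bar y=\sup_{s\le t}y.$$

Use Eq. (11) and $|V^{-2}\sum\lambda^0R|\le\|\lambda^0\|_1\|R\|_\infty$. The integrand is then at most $(\frac72+2+1)\,\omega\sqrt{\mathcal D\bar y}$. Combining this with Eq. (B1) gives, at all times up to $t$,

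$$|d-d_2|,\ |h-d_2|\le13\,\omega t\sqrt{\mathcal D\bar y}+2\,\omega t\,\bar y .$$

For $\omega t\le1/20$ this implies $0.9\,\bar y\le\mathcal D+0.65\sqrt{\mathcal D\bar y}$, and so $\bar y\le\frac94\mathcal D$. Consequently,

$$|d-d_2|,\ |h-d_2|\le24\,\omega t\,\mathcal D. \tag{B2}$$

To resolve the molecules, consider the equal-time overlap $O=\overline{Z^0}\cdot Z$. Differentiating it and using the same estimates gives $|2\,\mathrm{Re}\,O-d_S-d_2|\le13\,\omega t\sqrt{\mathcal D\bar y}$. Hence $d+d_2-2\,\mathrm{Re}\,O\le24\,\omega t\,\mathcal D$. On the other hand,

$$|O|\le V^{-1}\sum_k|\chi_k^0|\sqrt{n_k^M}+\|\lambda^0\|_1\sqrt{n_X}.$$

Setting $\chi^0=0$ outside $S$ and completing the squares gives

$$\frac1V\sum_k\Big(\sqrt{n_k^M}-|\chi_k^0|\Big)^2\le24\,\omega t\,\mathcal D+\|\chi^0\|^2+\|\lambda^0\|_1^2-d_2 . \tag{B3}$$

## APPENDIX C: THE TWO-BODY TRACE NORM

Integration by parts in Eq. (12) gives

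$$\Phi_E(t)=e^{iEt}\Phi_0(t)-iE\int_0^te^{iEs}\Phi_0(s)\,ds, \tag{C1}$$

and $E_kt\le\theta$ on $S$. Multiplication by a function of $k$ or $j$ of modulus at most one does not increase the trace norm. It therefore suffices to treat $\phi_0$.

For a Schwartz function $\phi$ and any $u$ supported in $S$, we claim that as $V\to\infty$

$$\|u_k\,\phi(\mu_Fk-j)\|_1\le\|u\|\,\Big[\|\phi\|+C\big(k_F\|\nabla\phi\|+k_F^2\|\Delta\phi\|\big)\Big]. \tag{C2}$$

This is a variant of a standard trace-class criterion [18]. The kernel $u_k\phi(-j)$ has rank one and gives the first term.

For the remainder, choose a smooth function $\eta(k/k_F)$ that equals one on $S$ and is supported inside the cube $[-2k_F,2k_F]^3$. Expand

$$\eta\,\big[\phi(\mu_Fk-j)-\phi(-j)\big]=\sum_{n\in\mathbb Z^3}e^{i\pi n\cdot k/2k_F}\,v_n(j).$$

The remainder then has trace norm at most $\|u\|\sum_n\|v_n\|$. Because $\sum_n(1+n^2)^{-2}$ converges,

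$$\sum_n\|v_n\|\le C\Big[\sum_n(1+n^2)^2\|v_n\|^2\Big]^{1/2}.$$

By Parseval's identity, the bracket is the cube average of the squared norm of $1-(2k_F/\pi)^2\Delta_k$ applied to the expanded function. The product rule and $\|\phi(\mu_Fk-\cdot)-\phi(-\cdot)\|\le|k|\|\nabla\phi\|$ give Eq. (C2).

Next we bound $\Delta\phi_0$. Put $\delta=2m_R/\Lambda^2$ and $w=\delta+i(t-s)$, and define

$$I[\ell;X]=-ig\int_0^t\ell(s)\,e^{-\varepsilon_qw}X(s)\,ds .$$

Then $I[1;A_0]=\phi_0(t)$ and $I[1;\dot A_0]=\dot\phi_0(t)$. These have norms at most $B$ and $g$, respectively, and the same holds at all earlier times. Integration by parts shows that inserting a weight $\ell$ multiplies these bounds by at most $|\ell(t)|+\int_0^t|\dot\ell|\,ds$.

Now $m_R\Delta_qe^{-\varepsilon_qw}=(-3w-2iw^2\partial_s)e^{-\varepsilon_qw}$. One more integration by parts, using $A_0(0)=0$, gives

$$m_R\Delta\phi_0=I[w;A_0]+2i\,I[w^2;\dot A_0]-2g\delta^2A_0(t)\,\xi .$$

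Thus

$$m_R\|\Delta\phi_0\|\le(\delta+t)B+2g(\delta+t)^2+2g\delta^2\|\xi\|B.$$

Since $\delta^2\|\xi\|\propto\Lambda^{-5/2}$, we obtain $k_F^2\|\Delta\phi_0\|\le6\theta gt$ as $\Lambda\to\infty$.

Using $\|\nabla\phi\|^2\le\|\phi\|\|\Delta\phi\|$ in Eq. (C2), and then Eq. (C1), gives

$$\|\lambda^0(t)\|_1\le\sqrt{n_Bn_F}\,\Big[\|\phi_0(t)\|+\theta B+C(1+\theta)\big(\sqrt{\theta gtB}+\theta gt\big)\Big]. \tag{C3}$$

Equation (C1) also gives $d_2\le n_Bn_F(1+\theta)^2B^2$. Hence $\mathcal D\le Cn_Bn_F(1+\theta)^2(B+\theta gt)^2$, and Eq. (B2) proves Result 1.

Finally, consider the regime of Eq. (19). There $\theta gt\le C(\theta+\omega t)B$ and $B^2=|A_0|^2+\|\phi_0\|^2$. By Eqs. (C1) and (C3), the right side of Eq. (B3) is at most $C(\theta+\omega t)^{1/2}n_Bn_FB^2$. Since $\big||A_{E_k}|-|A_0|\big|\le\theta B$, Cauchy-Schwarz gives Eq. (21).

## APPENDIX D: THE NARROW-RESONANCE LIMIT

We use units $k_F=m_R=1$, so that $g\propto(k_FR_*)^{-1/2}$ and $gt\le C$. We take $\Lambda\ge1$ and $V$ sufficiently large, and write $G_k=G_B\xi_k$. Constants may now depend on the masses, the densities and $s_0$, but not on $g$ or $\Lambda$. The strategy is to count deviations from a reference state, in the spirit of Pickl's method [19].

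### 1. Elimination of the open channel

In Eq. (A4), split $\Gamma_k=G_kc^\dagger c\,m_k+J_k'c+f_kK_0/\sqrt{N_B}$, and anticommute $f_k^\dagger$ through $P_k$. Equations (A1)–(A3) and $\langle1-c^\dagger c\rangle=d/n_B$ give

$$r_k=-G_k(h_k+n_k^M)+r_k',\qquad|r_k'|\le Cg\Big[y+\sqrt y\,\big(\sqrt{n_k^M}+\sqrt{h_k}\big)\Big].$$

Hence $\|r'\|\le Cgy$.

For $k\in S$ and $j\notin S$, the relative momentum obeys $|q|\ge\mu_Bk_F$. We may therefore smooth $\xi(q)/\varepsilon_q$ near $q=0$ without changing it on this set. The smoothed function and its first two derivatives have $L^2$ norms bounded uniformly in $\Lambda$. By Eq. (C2) and duality,

$$\Big\|V^{-1}\sum_{j\notin S}\frac{\xi(q)}{\varepsilon_q}X_{kj}\Big\|\le C\|X\|_\infty$$

for any kernel $X$.

Define the dressed amplitude

$$\tilde\chi_k=\chi_k-\frac gV\sum_{j\notin S}\frac{\xi(q)}{\varepsilon_q}\lambda_{kj}.$$

At unitarity, $\nu-g^2V^{-1}\sum_{j\notin S}\xi(q)^2/\varepsilon_q=O(g^2)$. Equations (10) and (11) therefore give

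$$\begin{gathered}
i\dot{\tilde\chi}_k=-E_k\tilde\chi_k+G_k(1-h_k-n_k^M)+\tilde r_k,\\
\|\tilde r\|\le Cg\,(y+g\sqrt y),\qquad\|\tilde\chi-\chi\|\le Cg\sqrt{n_X}.
\end{gathered}\tag{D1}$$

### 2. Reference solution

For $k\in S$, let $i\dot u_k=G_kv_k$ and $i\dot v_k=-E_kv_k+G_ku_k$, with $(u_k,v_k)=(1,0)$ initially. As $\Lambda\to\infty$ this reproduces Eq. (22).

Since $|v_k|\le\sin s_0$, the ratio $\zeta_k=v_k/u_k$ is bounded by $\tan s_0$. It obeys

$$i\dot\zeta_k=-E_k\zeta_k+G_k(1-\zeta_k^2).$$

We have $|v_k|\le G_B\min(t,2/E_k)$ for all $k$, and $|v_k|\ge gt/C$ whenever $E_kt\le1$. With $\zeta_*=\sup_{s\le t}\|\zeta\|$, integration over $S$ gives

$$\zeta_*^2\le Cg^2\min(t^2,\sqrt t)\le Cd_R. \tag{D2}$$

In particular, $\zeta_*\le Cg^{3/4}$.

### 3. Growth of deviations

Set $\zeta_k=0$ outside $S$, and let $\gamma_k=m_k-\zeta_kcf_k$. For $k\in S$ define

$$D_k=n_k^M+|\zeta_k|^2(1-h_k)-2\,\mathrm{Re}\,\bar\zeta_k\chi_k\ \ge\ \|\gamma_k\Psi\|^2 .$$

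Our measure of deviation is

$$\begin{aligned}
\mathcal F&=\frac2V\sum_{k\in S}D_k+2n_M^>+n_X+n_P\\
&=d+h+\frac2V\sum_{k\in S}\Big[|\zeta_k|^2(1-h_k)-2\,\mathrm{Re}\,\bar\zeta_k\chi_k\Big].
\end{aligned}$$

The first form is a sum of nonnegative terms. The second contains only quantities whose evolution we know, and it also implies $y\le2\mathcal F+16\zeta_*^2$. Let $\tilde{\mathcal F}$ be the second form with $\tilde\chi$ in place of $\chi$. By Eq. (D1), $|\tilde{\mathcal F}-\mathcal F|\le Cg\zeta_*\sqrt{\mathcal F}$.

Write $\dot h_k=-2G_k\mathrm{Im}\chi_k+e_k$, where $|e_k|\le2g\sqrt{d\,h_k}$. Differentiating $\tilde{\mathcal F}$ and using Eq. (D1) gives

$$\begin{aligned}
\dot{\tilde{\mathcal F}}={}&-\frac4V\sum_{S}G_k(\mathrm{Im}\,\zeta_k)D_k+(\dot d-\dot d_S)+(\dot h-\dot d_S)-\frac2V\sum_S|\zeta_k|^2e_k\\
&+\frac4V\sum_S\mathrm{Im}\Big[G_k(1-\bar\zeta_k^2)(\tilde\chi_k-\chi_k)-\bar\zeta_k\tilde r_k\Big].
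\end{aligned}\tag{D3}$$

The first term is at most $Cg\mathcal F$, and so is the second by Eq. (B1). The fourth is at most $Cg\zeta_*y$. The last is at most $Cg^2\sqrt{\mathcal F}+Cg\zeta_*(y+g\sqrt y)$.

The third term needs a sharper estimate than Eq. (B1). Let $f_S(x)$ and $\beta(x)$ be the field operators restricted to $k\in S$ and $p\ne0$, respectively. Then

$$\frac1V\sum_S\langle f_k^\dagger J_k'\rangle=g\int d^3r\,\check\xi(r)\,\big\langle\beta^\dagger(-\mu_Fr)\,f_S^\dagger(\mu_Br)\,m(0)\big\rangle .$$

Split $m(0)=V^{-1/2}\sum_k\gamma_k+cF_\zeta$, with $F_\zeta=V^{-1/2}\sum_k\zeta_kf_k$. Since $\|f_S\|=\sqrt{n_F}$, the first part contributes at most $g\sqrt{n_Fn_X\mathcal F}$.

In the second part, anticommute $f_S^\dagger$ to the right. The contraction is proportional to $\langle\beta^\dagger c\rangle$, which vanishes by momentum conservation. The rest is at most $g\zeta_*\sqrt{n_Xh}$. Thus $|\dot h-\dot d_S|\le Cg(\mathcal F+\zeta_*y)$.

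Collecting these bounds,

$$\dot{\tilde{\mathcal F}}\le C\big(g\mathcal F+g^2\sqrt{\mathcal F}+g\zeta_*^3+g^2\zeta_*^2\big).$$

Fix the final time $t$, and use $g^2\sqrt{\mathcal F}\le\mathcal F/t+g^4t$ and $Cg\zeta_*\sqrt{\mathcal F}\le\frac12\mathcal F+C'g^2\zeta_*^2$. Since $\mathcal F(0)=0$ and $gt\le C$, Grönwall's inequality and Eq. (D2) give

$$\mathcal F\le C\big(g^4t^2+\zeta_*^3+g\zeta_*^2\big)\le Cg^{1/2}d_R. \tag{D4}$$

### 4. Populations

Applying Cauchy-Schwarz to the two orderings of $f_k^\dagger$ and $m_k$ gives

$$|\chi_k|^2\le(1-h_k)\,n_k^M,\qquad|\chi_k|^2\le h_k\,(1-n_k^M).$$

The matrix

$$\begin{pmatrix}1-h_k&\chi_k\\ \bar\chi_k&n_k^M\end{pmatrix}$$

therefore lies between $0$ and $1$. Its quadratic form on the vector $(-\zeta_k,1)$ is $D_k$, so its trace is at most $1+D_k$. That is, $n_k^M-h_k\le D_k$. Since $V^{-1}\sum_S(h_k-n_k^M)=n_P+n_M^>$, it follows that

$$V^{-1}\sum_S|h_k-n_k^M|\le\mathcal F.$$

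Also, $D_k\ge\big(\sqrt{n_k^M}-|\zeta_k|\sqrt{1-h_k}\big)^2$ and $|v_k|^2=|\zeta_k|^2/(1+|\zeta_k|^2)$. Hence

$$\big|n_k^M-|v_k|^2\big|\le\sqrt{D_k}\,\Big(\sqrt{n_k^M}+|\zeta_k|\Big)+|h_k-n_k^M| .$$

Summing over $S$, adding $n_M^>\le\mathcal F$, and using Eq. (D4) gives

$$V^{-1}\sum_k\big|n_k^M-|v_k|^2\big|\le Cg^{1/4}d_R.$$

Finally, $d-n_M$ and $h-n_M$ lie between $0$ and $\mathcal F$. This proves Result 3.
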